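\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\lv}{lv}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\hypa}[1]{\textup{(a)}$_{#1}$}
\newcommand{\hypb}[1]{\textup{(b)}$_{#1}$}
\newcommand{\claimdone}{\hfill$\blacksquare$\par\medskip}

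\title{Character may exceed $\pi$-character at every point of $\omega^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 54A25}
\keywords{ultrafilter, character, $\pi$-character, matrix iteration}

\begin{document}

\begin{abstract}
We prove that consistently every non-principal ultrafilter on $\omega$ has
$\pi$-character strictly smaller than its character. This answers a question of
Brendle and Shelah from 1999, asked again by Chodounsk\'y, Fischer and
Greb\'{\i}k. More precisely, assume \textsf{GCH} and let
$\omega_2\le\kappa<\lambda$ be cardinals of uncountable cofinality with
$\cf\lambda\le\kappa$. Then in a c.c.c.\ extension every non-principal
ultrafilter has $\pi$-character $\kappa$ and character $\lambda=\mathfrak c$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
For $x\subseteq\omega$ we write $x^1=x$ and $x^0=\omega\setminus x$, and
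$x\subseteq^* y$ means that $x\setminus y$ is finite. Our filters live on
$\omega$ and contain all cofinite sets, so all ultrafilters are non-principal.

Two classical cardinals describe the space $\omega^*$ near one of its points.

\begin{definition}
A family $\mathcal B\subseteq[\omega]^\omega$ is a \emph{$\pi$-base} of an
ultrafilter $\U$ if every member of $\U$ almost contains a member of
$\mathcal B$. A $\pi$-base contained in $\U$ is a \emph{base}. The
\emph{$\pi$-character} $\pi\chi(\U)$ and the \emph{character} $\chi(\U)$ are
the least sizes of a $\pi$-base and of a base of $\U$, respectively.
\end{definition}

Posp\'{\i}\v{s}il showed that some ultrafilter has character $\mathfrak c$,
see~\cite[Theorem~4.4.2]{vanmill}. Bell and Kunen~\cite{bell-kunen} proved that
some ultrafilter has $\pi$-character at least $\cf\mathfrak c$. They also found
a model with singular continuum in which all ultrafilters have $\pi$-character
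$\omega_1$. The least character of an ultrafilter is the ultrafilter number
$\mathfrak u$, and by a theorem of Balcar and Simon~\cite{balcar-simon} the
least $\pi$-character is the reaping number $\mathfrak r$. Goldstern and
Shelah~\cite{goldstern-shelah} proved the consistency of
$\mathfrak r<\mathfrak u$, and Shelah~\cite{shelah} improved this to
$\mathfrak i<\mathfrak u$. Both of these models satisfy
$\mathfrak c=\omega_2$, and hence contain an ultrafilter whose character and
$\pi$-character agree.

Brendle and Shelah~\cite[Section~8, Problem~(8)]{brendle-shelah} asked whether
\textsf{ZFC} proves the existence of an ultrafilter $\U$ with
$\pi\chi(\U)=\chi(\U)$. The problem reappeared in the work of Chodounsk\'y,
Fischer and Greb\'{\i}k~\cite[Section~2]{cfg} on free sequences. They bound the
free sequence number by the least character $\mathfrak u^*$ of such an
ultrafilter, give $\mathfrak u^*$ a default value in case there is none, and
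ask whether this case can occur.

We show that it can. For example, it is consistent with \textsf{ZFC} that
\[
\pi\chi(\U)=\omega_2\quad\text{and}\quad
\chi(\U)=\mathfrak c=\aleph_{\omega_1}\qquad\text{for every ultrafilter }\U.
\]
In general, over a model of \textsf{GCH} the two values can be any cardinals
$\kappa<\lambda$ of uncountable cofinality such that $\omega_2\le\kappa$ and
$\cf\lambda\le\kappa$ (Theorem~\ref{thm:main}). The conditions on $\lambda$
are necessary, so the only values we leave untreated are $\kappa=\omega_1$ and
$\kappa$ of countable cofinality.

The difficulty is that the continuum must be singular and \emph{all}
ultrafilters must receive small $\pi$-bases. We therefore add
pseudo-intersections to all filters from many intermediate models, and this
tends to produce ultrafilters with small bases. We arrange the intermediate
models in a matrix with $\omega_1$ rows and at least $\omega_2$ blocks of
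columns. An ultrafilter with a small base contains, for every large enough
family of Cohen reals, a set deciding uncountably many of them. We force such
sets to be almost disjoint whenever one belongs to a high row and an early
column, and the other to a low row and a late column. No ultrafilter can then
contain all the sets it would need.

Matrix iterations are due to Blass and Shelah~\cite{blass-shelah} and were
developed by Brendle and Fischer~\cite{brendle-fischer}. Our inductive
hypothesis elaborates on their preservation of unbounded reals over the lower
rows. The thin sets of Section~\ref{sec:basic} come from the classical
construction of an ultrafilter of character $\mathfrak c$, and our
approximations of names are those used in rank arguments in the style of
Baumgartner and Dordal~\cite{baumgartner-dordal}. The new ingredients are the
separating steps and the side conditions of Section~\ref{sec:forcing}. A reader
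who wants to see first how they are used may go from the definitions in that
section directly to Section~\ref{sec:model}.

\section{Basic considerations}\label{sec:basic}

We first record what a counterexample must look like.

\begin{observation}
If $\pi\chi(\U)<\chi(\U)$ for every ultrafilter $\U$, then $\mathfrak c$ is
singular and $\mathfrak r<\mathfrak u$. If all ultrafilters have
$\pi$-character $\kappa$ and character $\lambda$, then $\lambda=\mathfrak c$
and $\omega_1\le\cf\lambda\le\kappa$.
\end{observation}
\begin{proof}
If $\mathfrak c$ is regular, the ultrafilter of Bell and Kunen has
$\pi\chi=\chi=\mathfrak c$. If $\mathfrak r=\mathfrak u$, any ultrafilter of
character $\mathfrak u$ has $\pi\chi=\chi$. The second statement combines the
theorems of Posp\'{\i}\v{s}il, K\"onig, and Bell and Kunen.
\end{proof}

A family of subsets of $\omega$ is \emph{centered} if all its finite
subfamilies have infinite intersection. A \emph{pseudo-intersection} of the
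family is an infinite set almost contained in all its members. The next
proposition explains why a chain of $\omega_1$ intermediate models cannot serve
our purpose.

\begin{proposition}\label{prop:chain}
Let $\mathcal P(\omega)$ be the union of an increasing chain of subalgebras
$\mathcal A_\alpha$, $\alpha<\omega_1$. If every centered subfamily of every
$\mathcal A_\alpha$ has a pseudo-intersection, then $\mathfrak u=\omega_1$.
\end{proposition}
\begin{proof}
Given a $\subseteq^*$-decreasing sequence
$\langle Y_\beta\mid\beta<\alpha\rangle$ of infinite sets, choose its
pseudo-intersection $Y$, some $\delta\ge\alpha$ with $Y\in\mathcal A_\delta$,
and an ultrafilter $\U\ni Y$. Let $Y_\alpha$ be a pseudo-intersection of
$\U\cap\mathcal A_\delta$. The sets $Y_\alpha$, $\alpha<\omega_1$, generate an
ultrafilter.
\end{proof}

Let $\langle c_\xi\mid\xi\in\Xi\rangle$ be subsets of $\omega$ indexed by a set
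of ordinals. A \emph{pattern} on $\Xi$ is a finite partial function
$u\colon\Xi\to2$. We put $c^u=\bigcap_{\xi\in\dom u}c_\xi^{u(\xi)}$, with
$c^\emptyset=\omega$.

\begin{definition}
A set $\X$ of patterns is \emph{large} if every countable set of ordinals is
disjoint from the domain of some $u\in\X$. A set $Z\subseteq\omega$ is
\emph{$\Xi$-thin} if the set of patterns $u$ on $\Xi$ for which $Z\cap c^u$ is
finite is large.
\end{definition}

If a countable union of sets of patterns is large, then one of these sets is
large. A large set stays large when we discard the patterns whose domains meet
a given countable set. Hence a $\Xi$-thin set is $\Xi'$-thin whenever
$\Xi\setminus\Xi'$ is countable. The $\emptyset$-thin sets are the finite sets.
The $\Xi$-thin sets are closed under subsets, and also under finite unions,
because $c^{u\cup v}=c^u\cap c^v$ for patterns with disjoint domains.

All our models will be c.c.c.\ extensions of a fixed ground model $V$, so each
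of their countable sets of ordinals is covered by a countable set from $V$.
Consequently, largeness and thinness are absolute between them. We use these
remarks without further mention.

\begin{lemma}\label{lem:small}
If $\chi(\U)<|\Xi|$, then $\U$ contains a $\Xi$-thin set.
\end{lemma}
\begin{proof}
Fix a base of size $\chi(\U)$. For every $\xi\in\Xi$ some member of the base is
almost disjoint from $c_\xi^0$ or from $c_\xi^1$. One member of the base works
for uncountably many $\xi$, and it is $\Xi$-thin.
\end{proof}

\section{Towards $\pi\chi<\chi$}\label{sec:prelim}

This section collects the general forcing tools. We write $P\lessdot P'$ if $P$
is a complete suborder of $P'$. The following is the basis of matrix
iterations~\cite{blass-shelah,brendle-fischer}.

\begin{fact}\label{fact:matrix}
\leavevmode
\begin{enumerate}
\item Let $P\lessdot P'$, and let $\dot Q$ be a $P$-name and $\dot Q'$ a
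$P'$-name for a poset. Suppose $P'$ forces that $\dot Q$ is a suborder of
$\dot Q'$ with the same incompatibility relation, and that every maximal
antichain of $\dot Q$ from the $P$-extension is maximal in $\dot Q'$. Then
$P*\dot Q\lessdot P'*\dot Q'$.
\item If $P_\gamma$ and $P'_\gamma$ are finite support iterations of limit
length $\gamma$ and $P_\zeta\lessdot P'_\zeta$ for all $\zeta<\gamma$, then
$P_\gamma\lessdot P'_\gamma$.
\end{enumerate}
\end{fact}

Let $\Sigma$ be either $2^{<\omega}$ or the tree of finite strictly increasing
sequences of natural numbers. A \emph{rooted tree} is a set $T\subseteq\Sigma$
with a $\subseteq$-least element $\rt T$, such that
$\rt T\subseteq t'\subseteq t\in T$ implies $t'\in T$. For $t\in T$ let
$T[t]=\{t'\in T\mid t\subseteq t'\}$. The trees $\Sigma[s]$ are called
\emph{cones}.

\begin{definition}
A \emph{tree forcing} is a set $Q$ of rooted trees, ordered by inclusion, which
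contains all cones and is closed under the operations $T\mapsto T[t]$ and under
intersections of two trees with the same root.
\end{definition}

A tree forcing is $\sigma$-centered, and two conditions are compatible exactly
when they intersect. If no condition has a maximal node, then the roots of the
conditions in a generic filter form an infinite branch $g$. Every $T$ in the
generic filter then contains all $t$ with $\rt T\subseteq t\subset g$.

\begin{definition}
A function $E\colon\Sigma[s]\to\mathcal P(\omega)$ is \emph{$Q$-slow} if
\begin{itemize}
\item $E(t)\subseteq E(t')$ whenever $t\subseteq t'$, and
\item for all $t\in\Sigma[s]$ and $k\in\omega$ there is $T\in Q$ with root $t$
such that $E(t')\cap k=E(t)\cap k$ for all $t'\in T$.
\end{itemize}
For such $E$ and $c\subseteq\omega$ let
$T(E,c)=\{t\in\Sigma[s]\mid E(t)\setminus E(s)\subseteq c\}$.
\end{definition}

The set $T(E,c)$ is a rooted tree with root $s$. For $t\in T(E,c)$ the function
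$E\res\Sigma[t]$ is $Q$-slow and $T(E,c)[t]=T(E\res\Sigma[t],c)$. A $Q$-slow
function is slow for every tree forcing containing $Q$.

\begin{lemma}\label{lem:approx}
Let $Q$ be a tree forcing whose conditions have no maximal nodes, and let
$\langle c_\xi\mid\xi\in\Xi\rangle$ be given. Suppose that $T\in Q$ forces
$\dot Z$ to be $\Xi$-thin and disjoint from $n$. Then there are $T'\le T$ and a
$Q$-slow function $E$ on $\Sigma[\rt T']$, all of whose values are $\Xi$-thin
and disjoint from $n$, such that
\[
T'\Vdash\dot Z\subseteq\bigcup\{E(t)\mid\rt T'\subseteq t\subset\dot g\}.
\]
If $\Xi=\emptyset$, then $E$ can be chosen constant.
\end{lemma}
\begin{proof}
If $\Xi=\emptyset$, let $T'$ decide the finite set $\dot Z$. In general, put
\[
Z_t=\{k\in\omega\mid\text{no condition with root $t$ forces }k\notin\dot Z\}.
\]
For $t\in T$ the condition $T[t]$ shows that $Z_t\cap n=\emptyset$.

Consider a generic filter containing $T$. For a large set of patterns $u$ there
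are $T_u$ in the filter and $m_u\in\omega$ with
$T_u\Vdash\dot Z\cap c^u\subseteq m_u$. For a large set of these $u$, the
conditions $T_u$ have the same root $s$. If $s\subseteq t\subset g$, then
$T_u[t]$ shows that $Z_t\cap c^u\subseteq m_u$ for all such $u$, so $Z_t$ is
thin. Thus $T$ forces that $Z_t$ is thin for all sufficiently long
$t\subset\dot g$. Choose $T'\le T$ forcing this for all $t\subset\dot g$ that
extend $\rt T'$. Then $Z_t$ is thin for every $t\in T'$. Define
\[
E(t)=\bigcup\{Z_{t'}\mid t'\in T',\ t'\subseteq t\}
\qquad\text{for }t\in\Sigma[\rt T'].
\]

We check that $E$ is slow. If $t\notin T'$, then $E$ is constant on
$\Sigma[t]$. If $t\in T'$ and $j\notin E(t)$, then some condition with root $t$
forces $j\notin\dot Z$. We have $j\notin Z_{t'}$ for all nodes $t'$ of this
condition, and hence $j\notin E(t')$ for all of them. Intersect these
conditions for $j\in k\setminus E(t)$.

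Finally, suppose that $T''\le T'$ forces $j\in\dot Z$, and let $t=\rt T''$. All
conditions with root $t$ are compatible with $T''$, so $j\in Z_t\subseteq E(t)$.
This gives the displayed inclusion.
\end{proof}

The conclusion of the lemma is inherited by extensions of $T'$, with $E$
restricted to the smaller cone. So we can handle finitely many names with one
condition.

The last lemma of this section will let us raise the $\pi$-characters by adding
Cohen reals.

\begin{lemma}\label{lem:cohen}
Let $W\subseteq W'$ be transitive models of \textsf{ZFC} such that every
centered family in $W$ has a pseudo-intersection in $W'$. Let $C$ be a
countable poset in $W$ and let $H$ be $C$-generic over $W'$. Then every
centered family in $W[H]$ has a pseudo-intersection in $W'[H]$.
\end{lemma}
\begin{proof}
It suffices to consider a name $\dot\F\in W$ forced to be a filter. In $W$,
enumerate $C=\{p_i\mid i\in\omega\}$. Let $K$ be the countable set of all
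sequences $\langle(q_i,n_i)\mid i<k\rangle$, $k\in\omega$, with $q_i\le p_i$
and $k\le n_i<\omega$. For a name $\dot X$ forced to be in $\dot\F$, let
$K(\dot X)$ consist of the members of $K$ with $q_i\Vdash n_i\in\dot X$ for all
$i<k$. Any finitely many of the sets $K(\dot X)$ have common members of every
length. So there is an infinite $L\subseteq K$ in $W'$ which is almost contained
in every $K(\dot X)$ and has members of arbitrarily great length. Let $Y$ be
the set of all $n$ such that $(q,n)$ occurs in a member of $L$ for some
$q\in H$. Then $Y$ is infinite by genericity, and $Y\subseteq^*\dot X^H$ for
every $\dot X$ as above.
\end{proof}

\section{The forcing notion}\label{sec:forcing}

We construct finite support iterations
$\langle P_{\alpha,\gamma},\dot Q_{\alpha,\gamma}\mid\gamma<\Lambda\rangle$ of
$\sigma$-centered posets, one for each \emph{row} $\alpha\le\omega_1$, by
simultaneous recursion on $\gamma$. The extension by $P_{\alpha,\gamma}$ is
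denoted $V_{\alpha,\gamma}$. Each \emph{step} $\gamma<\Lambda$ is assigned, in
the ground model, a \emph{level} $\lv(\gamma)<\omega_1$ and one of three types:
\emph{Cohen}, \emph{Mathias} or \emph{separating}. A Mathias step comes with a
$P_{\lv(\gamma),\gamma}$-name for a filter. These data can be arbitrary for
now; we choose them in Section~\ref{sec:model}.

Step $\gamma$ is trivial in the rows $\alpha<\lv(\gamma)$, and for these rows
we identify $P_{\alpha,\gamma+1}$ with $P_{\alpha,\gamma}$. In the other rows it
adds a set $c_\gamma\subseteq\omega$. If $\gamma$ is a Cohen step, $c_\gamma$
will be a Cohen real over $V_{\omega_1,\gamma}$. From now on, patterns and
thinness refer to these Cohen reals. In particular, every $c^u$ is infinite.

Let $\eta<\gamma$ and $\alpha<\omega_1$. If $\eta$ is separating, put
\[
\Xi_\eta^{\alpha,\gamma}=
\{\xi\mid\eta<\xi<\gamma,\ \xi\text{ is a Cohen step},\ \lv(\xi)\le\alpha\}.
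\]
If $\eta$ is a Cohen step, put $\Xi_\eta^{\alpha,\gamma}=\emptyset$. In both
cases let $\I_\eta^{\alpha,\gamma}$ be the ideal of
$\Xi_\eta^{\alpha,\gamma}$-thin sets in $V_{\alpha,\gamma}$. These ideals
increase with $\alpha$ and with $\gamma$.

\begin{definition}
Let $\alpha<\omega_1$. An \emph{$(\alpha,\gamma)$-test} is a finite partial
function $w\colon\gamma\to2$ whose domain consists of Cohen and separating
steps of level greater than $\alpha$, with $w(\eta)=1$ for separating $\eta$. A
\emph{sample} for $w$ in $V_{\alpha,\gamma}$ is a sequence
$S=\langle S_\eta\mid\eta\in\dom w\rangle$ with
$S_\eta\in\I_\eta^{\alpha,\gamma}$. The sample is \emph{above $n$} if every
$S_\eta$ is disjoint from $n$. It \emph{passes} $w$ if
$S_\eta\subseteq c_\eta^{w(\eta)}$ for all $\eta\in\dom w$.
\end{definition}

We maintain two inductive hypotheses, both trivial for $\gamma=0$.
\begin{itemize}
\item[\hypa{\gamma}] $P_{\alpha,\gamma}\lessdot P_{\delta,\gamma}$ for
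$\alpha\le\delta\le\omega_1$, and $\bigcup_{\alpha<\omega_1}P_{\alpha,\gamma}$
is dense in $P_{\omega_1,\gamma}$.
\item[\hypb{\gamma}] The following is forced by $P_{\omega_1,\gamma}$. If $w$
is an $(\alpha,\gamma)$-test and
$\langle S^n\mid n\in\omega\rangle\in V_{\alpha,\gamma}$ is a sequence of
samples for $w$ in $V_{\alpha,\gamma}$ with $S^n$ above $n$, then some $S^n$
passes $w$.
\end{itemize}
By \hypa{\gamma} and the c.c.c., every real of $V_{\omega_1,\gamma}$ lies in
some $V_{\alpha,\gamma}$ with $\alpha<\omega_1$. Applying \hypb{\gamma} to
tails of the sequence, we see that infinitely many $S^n$ pass $w$.

For the rest of this section fix $\gamma$, assume \hypa{\gamma} and
\hypb{\gamma}, put $\tau=\lv(\gamma)$, and work in $V_{\omega_1,\gamma}$. We
define the iterands $Q_\alpha=Q_{\alpha,\gamma}$ for
$\tau\le\alpha\le\omega_1$ and prove \hypa{\gamma+1} and \hypb{\gamma+1}. Limit
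stages are treated in the Appendix.

We start with a tree forcing $B$ of \emph{basic conditions}. When $\Sigma$ is
the tree of increasing sequences and $A\subseteq\omega$, write
\[
\Sigma[s,A]=\{t\in\Sigma[s]\mid\ran t\setminus\ran s\subseteq A\}.
\]
\begin{itemize}
\item At a Cohen step, $\Sigma=2^{<\omega}$ and $B$ is the set of cones. We put
$c_\gamma=g^{-1}\{1\}$.
\item At a Mathias step with filter $\F\in V_{\tau,\gamma}$, the set $B$
consists of the trees $\Sigma[s,A]$ with $A\in\F$. We put $c_\gamma=\ran g$.
\item At a separating step, $\Sigma$ is again the tree of increasing sequences.
Let $\Theta_\gamma$ be the set of Cohen steps below $\gamma$ of level exactly
$\tau$. The set $B$ consists of all rooted trees $T$ such that for every
$t\in T$ the set
\[
\{u\mid u\text{ is a pattern on }\Theta_\gamma\text{ and }
\Sigma[t,c^u\setminus m]\subseteq T\text{ for some }m\}
\]
is large. We put $c_\gamma=\ran g$.
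\end{itemize}
In the last case, closure under intersections follows by taking unions of
patterns with disjoint domains. In all cases basic conditions have no maximal
nodes, and $B_\alpha=B\cap V_{\alpha,\gamma}$ is a tree forcing belonging to
$V_{\alpha,\gamma}$ for every $\alpha\ge\tau$.

\begin{lemma}\label{lem:select}
Let $\tau\le\alpha<\omega_1$ and let $T\in B$ have root $s$. Let
$\langle R_k\mid k\in\omega\rangle\in V_{\alpha,\gamma}$ be a sequence of
subsets of $\Sigma$, each of which meets every member of $B_\alpha$ with root
$s$. Then there is $\langle t_k\mid k\in\omega\rangle\in V_{\alpha,\gamma}$
with $t_k\in R_k\cap T$ for all $k$.
\end{lemma}
\begin{proof}
At Cohen and Mathias steps $T\in B_\alpha$, and there is nothing to prove.
Suppose that $\gamma$ is separating.

\begin{claim*}
For all $k,m\in\omega$, the set $\X_{k,m}$ of patterns $u$ on $\Theta_\gamma$
with $\Sigma[s,c^u\setminus m]\cap R_k=\emptyset$ is not large.
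\end{claim*}
Suppose otherwise and work in $V_{\alpha,\gamma}$. For $t\in\Sigma[s]$ let
\[
\X(t)=\{u\in\X_{k,m}\mid t\in\Sigma[s,c^u\setminus m]\},
\]
and let $T'$ be the set of $t$ for which $\X(t)$ is large. This is a rooted
tree with root $s$, and it is disjoint from $R_k$. The set
$\mathcal N=\bigcup\{\X(t)\mid t\in\Sigma[s]\setminus T'\}$ is not large. So if
$t\in T'$, then $\X(t)\setminus\mathcal N$ is large, and each of its members
$u$ satisfies
$\Sigma[t,c^u\setminus m]\subseteq\Sigma[s,c^u\setminus m]\subseteq T'$. Hence
$T'\in B_\alpha$, contrary to the assumption on $R_k$.
\claimdone

By the claim, $\bigcup_{k,m}\X_{k,m}$ is not large. As $T\in B$, we find $u$
outside this union and $m$ such that $\Sigma[s,c^u\setminus m]\subseteq T$. The
tree $\Sigma[s,c^u\setminus m]$ belongs to $V_{\alpha,\gamma}$ and meets every
$R_k$. Choose the nodes $t_k$ in it.
\end{proof}

We now add the side conditions, by recursion on $\alpha\in[\tau,\omega_1]$.

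\begin{definition}
A \emph{promise in row $\alpha$} is a tree $T(E,c_\eta)$ where $\eta<\gamma$ is
a separating step and, for some $\delta$ with
$\tau\le\delta<\lv(\eta)\le\alpha$, the function $E\in V_{\delta,\gamma}$ is
$Q_\delta$-slow with values in $\I_\eta^{\delta,\gamma}$. The poset $Q_\alpha$
consists of all intersections of a member of $B_\alpha$ with finitely many
promises in row $\alpha$, all of these trees having the same root.
\end{definition}

The recursion up to $\alpha$ can be carried out in $V_{\alpha,\gamma}$, with
the same result, so it defines a $P_{\alpha,\gamma}$-name. The $Q_\alpha$ form
an increasing sequence of tree forcings, $Q_\tau=B_\tau$, and
$Q_{\omega_1}=\bigcup_{\alpha<\omega_1}Q_\alpha$. At a Cohen step every slow
function is constant, by induction on the rows, so every $Q_\alpha$ is just
Cohen forcing.

Let $\tau\le\alpha<\omega_1$ and let $w$ be an $(\alpha,\gamma)$-test. Consider
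a set $D$ of pairs $(t,S)$, where $t\in\Sigma$ and $S$ is a sample for $w$ in
$V_{\alpha,\gamma}$. We say that $D$ is \emph{$Q_\alpha$-dense} if for all
$T\in Q_\alpha$ and $n\in\omega$ there is $(t,S)\in D$ with $t\in T$ and $S$
above $n$. The next proposition is the core of the construction.

\begin{proposition}\label{prop:key}
If $D\in V_{\alpha,\gamma}$ is $Q_\alpha$-dense, then for every
$T\in Q_{\omega_1}$ there is $(t,S)\in D$ such that $t\in T$ and $S$ passes $w$.
\end{proposition}
\begin{proof}
For $\alpha\le\delta\le\omega_1$ let $w_\delta$ be the restriction of $w$ to
the steps of level greater than $\delta$. Let $D_\delta$ be the set of pairs
$(t,S\res\dom w_\delta)$ such that $(t,S)\in D$ and
$S_\eta\subseteq c_\eta^{w(\eta)}$ for all $\eta\in\dom w$ of level at most
$\delta$. Then $D_\delta\in V_{\delta,\gamma}$ and $D_\alpha=D$. We show by
induction on $\delta$ that $D_\delta$ is $Q_\delta$-dense. For
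$\delta=\omega_1$, where $w_\delta$ is empty, this is the desired conclusion.

Let $\delta>\alpha$, $n\in\omega$, and
\[
T=T_*\cap\bigcap_{j<r}T(E_j,c_{\eta_j})\in Q_\delta,
\]
where $T_*\in B_\delta$, all the trees have root $s$, and the $j$-th promise is
witnessed by $\delta_j<\lv(\eta_j)\le\delta$. Choose $\varepsilon$ with
$\alpha\le\varepsilon<\delta$ such that $\varepsilon\ge\delta_j$ for all $j$,
and such that no step in $\dom w\cup\{\eta_j\mid j<r\}$ has level strictly
between $\varepsilon$ and $\delta$. Let $J=\{j<r\mid\lv(\eta_j)=\delta\}$. The
promises with $j\notin J$ belong to $Q_\varepsilon$. For $j\in J$ the function
$E_j\in V_{\varepsilon,\gamma}$ is $Q_\varepsilon$-slow, with values in
$\I_{\eta_j}^{\varepsilon,\gamma}$.

In $V_{\varepsilon,\gamma}$ choose, for each $k\in\omega$, a condition
$T_k\in Q_\varepsilon$ with root $s$ which is contained in the promises with
$j\notin J$ and satisfies
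\[
E_j(t)\cap k=E_j(s)\cap k\qquad\text{for all }t\in T_k\text{ and }j\in J.
\]
Let $R_k$ be the set of $t\in T_k$ such that $(t,S)\in D_\varepsilon$ for some
$S$ above $n+k$. By the inductive hypothesis, $R_k$ meets every member of
$B_\varepsilon$ with root $s$. Lemma~\ref{lem:select} gives a sequence
$\langle(t_k,S^k)\mid k\in\omega\rangle\in V_{\varepsilon,\gamma}$ of members
of $D_\varepsilon$ such that $t_k\in T_k\cap T_*$ and $S^k$ is above $n+k$.

Let $v$ be the $(\varepsilon,\gamma)$-test which agrees with $w$ on their
common domain and has
\[
\dom v=\{\eta\in\dom w\mid\lv(\eta)=\delta\}\cup\{\eta_j\mid j\in J\}.
\]
For $\eta\in\dom v$ put
\[
\widehat S^k_\eta=S^k_\eta\cup
\bigcup\{E_j(t_k)\setminus E_j(s)\mid j\in J,\ \eta_j=\eta\},
\]
reading $S^k_\eta$ as $\emptyset$ if $\eta\notin\dom w$. The $\widehat S^k$
form a sequence in $V_{\varepsilon,\gamma}$ of samples for $v$, and
$\widehat S^k$ is above $k$. By \hypb{\gamma}, some $\widehat S^k$ passes $v$.
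For this $k$ the node $t_k$ also lies in the promises with $j\in J$, so
$t_k\in T$. Moreover $(t_k,S^k\res\dom w_\delta)\in D_\delta$, and its second
coordinate is above $n$.
\end{proof}

\begin{corollary}\label{cor:complete}
No member of $Q_{\omega_1}$ has a maximal node, and \hypa{\gamma+1} holds.
\end{corollary}
\begin{proof}
For the empty test, Proposition~\ref{prop:key} says that a set
$R\in V_{\alpha,\gamma}$ of nodes which meets all members of $Q_\alpha$ meets
all members of $Q_{\omega_1}$. Taking $\alpha=\tau$ and
$R=\{t\in\Sigma\mid|t|>n\}$ gives the first statement. Taking for $R$ the union
of a maximal antichain of $Q_\alpha$ from $V_{\alpha,\gamma}$, we see that the
antichain remains maximal in all higher rows. Fact~\ref{fact:matrix}(1) now
gives the first half of \hypa{\gamma+1}. The second half follows from
\hypa{\gamma} and $Q_{\omega_1}=\bigcup_{\alpha<\omega_1}Q_\alpha$.
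\end{proof}

In particular, the rows $\alpha\ge\tau$ all add the same infinite branch $g$
and the same set $c_\gamma$.

Let $\tau\le\alpha<\omega_1$, let $w$ be an $(\alpha,\gamma)$-test, and let
$\dot Z=\langle\dot Z_\eta\mid\eta\in\dom w\rangle$ be $Q_\alpha$-names in
$V_{\alpha,\gamma}$ for subsets of $\omega$. A pair $(T,S)$ with
$T\in Q_\alpha$ is a \emph{certificate} for $\dot Z$ if there are
$Q_\alpha$-slow functions
$E_\eta\colon\Sigma[\rt T]\to\I_\eta^{\alpha,\gamma}$ in $V_{\alpha,\gamma}$,
for $\eta\in\dom w$, such that
\begin{itemize}
\item $S_\eta=E_\eta(\rt T)$, and $E_\eta$ is constant if $\eta$ is a Cohen
step;
\item $T\Vdash\dot Z_\eta\subseteq
\bigcup\{E_\eta(t)\mid\rt T\subseteq t\subset\dot g\}$.
\end{itemize}
This notion is defined inside $V_{\alpha,\gamma}$.

\begin{lemma}\label{lem:cert}
\leavevmode
\begin{enumerate}
\item If $T\in Q_\alpha$ forces that $\dot Z$ is a sample for $w$ in
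$V_{\alpha,\gamma+1}$ above $n$, then there is a certificate $(T',S)$ for
$\dot Z$ with $T'\le T$ and $S$ above $n$.
\item If $(T,S)$ is a certificate for $\dot Z$ and $S$ passes $w$, then some
$T'\le T$ in $Q_{\omega_1}$ with the same root as $T$ forces that $\dot Z$
passes $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $\Xi_\eta^{\alpha,\gamma+1}$ and $\Xi_\eta^{\alpha,\gamma}$ differ by
at most one point, so (1) follows from Lemma~\ref{lem:approx}. For (2), let
$T'$ be the intersection of $T$ with the trees $T(E_\eta,c_\eta)$ for
separating $\eta\in\dom w$. These are promises, since
$\tau\le\alpha<\lv(\eta)$. Then $E_\eta(t)\subseteq c_\eta^{w(\eta)}$ for all
$t\in T'$ and all $\eta\in\dom w$. By Corollary~\ref{cor:complete}, $T$ forces
the inclusions in the definition of a certificate also in $Q_{\omega_1}$.
\end{proof}

\begin{proposition}\label{prop:succ}
The hypothesis \hypb{\gamma+1} holds.
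\end{proposition}
\begin{proof}
Let $w$ be an $(\alpha,\gamma+1)$-test. Suppose first that $\alpha\ge\tau$, so
that $\gamma\notin\dom w$. Let
$\langle\dot Z^n\mid n\in\omega\rangle\in V_{\alpha,\gamma}$ be
$Q_\alpha$-names such that $\dot Z^n$ is forced to be a sample above $n$. Put
\[
D=\{(\rt T,S)\mid(T,S)\text{ is a certificate for some }\dot Z^n\}.
\]
This set is in $V_{\alpha,\gamma}$, and it is $Q_\alpha$-dense by
Lemma~\ref{lem:cert}(1). Let $T\in Q_{\omega_1}$. By
Proposition~\ref{prop:key} and Lemma~\ref{lem:cert}(2), there is a condition
whose root lies in $T$ and which forces some $\dot Z^n$ to pass $w$. This
condition is compatible with $T$, as required.

Now let $\alpha<\tau$. Then $V_{\alpha,\gamma+1}=V_{\alpha,\gamma}$ and the
ideals for $\eta<\gamma$ do not change, so we may assume that
$\gamma\in\dom w$. Let $\langle S^n\mid n\in\omega\rangle\in V_{\alpha,\gamma}$
be samples with $S^n$ above $n$. The sets $S^n_\gamma$ are finite. If $\gamma$
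is a Cohen step, then infinitely many $S^n\res\gamma$ pass $w\res\gamma$ by
\hypb{\gamma}. Since $c_\gamma$ is Cohen over $V_{\omega_1,\gamma}$, one of
these $n$ satisfies $S^n_\gamma\subseteq c_\gamma^{w(\gamma)}$.

It remains to treat a separating $\gamma$. Let $w'$ be the restriction of $w$
to the steps of level greater than $\tau$; it is a $(\tau,\gamma)$-test. Let
$D\in V_{\tau,\gamma}$ be the set of pairs $(t,S^n\res\dom w')$ such that
$S^n_\gamma\subseteq\ran t$, and $S^n_\eta\subseteq c_\eta^{w(\eta)}$ for all
$\eta\in\gamma\cap\dom w$ of level at most $\tau$.

We check that $D$ is $Q_\tau$-dense. Let $T\in Q_\tau=B_\tau$ have root $s$.
Choose a pattern $u$ on $\Theta_\gamma$ with $\dom u\cap\dom w=\emptyset$, and
$m$ with $\ran s\subseteq m$ and $\Sigma[s,c^u\setminus m]\subseteq T$. Then
$(w\res\gamma)\cup u$ is an $(\alpha,\gamma)$-test. Extend $S^n\res\gamma$ to a
sample for this test by using the finite set $S^n_\gamma$ at every coordinate
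in $\dom u$. By \hypb{\gamma}, the extended sample passes for arbitrarily large
$n\ge m$. For such $n$ we have $S^n_\gamma\subseteq c^u\setminus m$. Appending
the elements of $S^n_\gamma$ to $s$ gives a node $t\in T$ with
$(t,S^n\res\dom w')\in D$.

By Proposition~\ref{prop:key}, for every $T\in Q_{\omega_1}$ there are $t\in T$
and $n$ such that $S^n\res\gamma$ passes $w\res\gamma$ and
$S^n_\gamma\subseteq\ran t$. The condition $T[t]$ forces that $S^n$ passes $w$.
\end{proof}

\section{Separating the thin sets}\label{sec:model}

Corollary~\ref{cor:complete}, Proposition~\ref{prop:succ} and
Theorem~\ref{thm:limit} show that the recursion goes through, and that
\hypa{\gamma} and \hypb{\gamma} hold for all $\gamma\le\Lambda$. We need the
following properties of the generic sets. The last two explain the name of the
separating steps.

\begin{lemma}\label{lem:generic}
The following hold in $V_{\omega_1,\Lambda}$.
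\begin{enumerate}
\item If $\gamma$ is a Mathias step with filter $\F$, then $c_\gamma$ is a
pseudo-intersection of $\F$.
\item If $\eta$ is separating and $Y\in V_{\omega_1,\eta}$ is
$\Theta_\eta$-thin, then $Y\cap c_\eta$ is finite.
\item If $\eta$ is separating, $\alpha<\lv(\eta)$ and
$Z\in\I_\eta^{\alpha,\Lambda}$, then $Z\subseteq^*c_\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the tree $\Sigma[s,A]$ is a basic condition for every $s$ and every
$A\in\F$. In (2), the tree $\Sigma[s,\omega\setminus Y]$ is a basic condition
for every $s$. Both statements follow by genericity, as conditions with the
same root are compatible. For (3), apply \hypb{\Lambda} to the test with domain
$\{\eta\}$ and the samples given by the sets $Z\setminus n$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \textsf{GCH}. Let $\kappa<\lambda$ be cardinals of uncountable
cofinality such that $\omega_2\le\kappa$ and $\cf\lambda\le\kappa$. There is a
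c.c.c.\ extension in which $\mathfrak c=\lambda$ and every ultrafilter $\U$
satisfies $\pi\chi(\U)=\kappa$ and $\chi(\U)=\lambda$.
\end{theorem}
\begin{proof}
Let $\rho=\max\{\omega_2,\cf\lambda\}$, a regular cardinal which is at most
$\kappa$. Fix a strictly increasing sequence
$\langle\lambda_i\mid i<\cf\lambda\rangle$ of regular cardinals greater than
$\kappa$ with supremum $\lambda$. For $\alpha<\omega_1$ and $\beta<\rho$ put
\[
\nu(\alpha,\beta)=
\begin{cases}
\lambda_\alpha&\text{if }\cf\lambda=\omega_1,\\
\lambda_\beta&\text{otherwise.}
\end{cases}
\]
The function $\nu$ is monotone in both variables and its values have supremum
$\lambda$. If $\alpha'<\alpha$ and $\beta'<\beta$, then
$2^{\nu(\alpha',\beta')}\le\nu(\alpha,\beta)$.

We divide the steps into consecutive blocks
$[\Lambda_\beta,\Lambda_{\beta+1})$, $\beta<\rho$, taking suprema at limits,
and let $\Lambda=\Lambda_\rho$. Block $\beta$ consists of the following steps
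for each $\alpha<\omega_1$, in any order:
\begin{itemize}
\item a set $\Xi(\alpha,\beta)$ of $\nu(\alpha,\beta)$ Cohen steps of level
$\alpha$;
\item one separating step $\eta(\alpha,\beta)$ of level $\alpha$;
\item at most $2^{\nu(\alpha,\beta)}$ Mathias steps of level $\alpha+1$, chosen
so that every centered family in $V_{\alpha,\Lambda_\beta}$ is contained in the
filter of one of them.
\end{itemize}
To see that this is possible, argue by induction on $\beta$. By the properties
of $\nu$, there are at most $\nu(\alpha,\beta)$ steps of level at most $\alpha$
below $\Lambda_\beta$. The iterands are c.c.c.\ posets whose conditions are
reals, and $\nu(\alpha,\beta)^\omega=\nu(\alpha,\beta)$. Hence
$P_{\alpha,\Lambda_\beta}$ has a dense subset of size at most
$\nu(\alpha,\beta)$, and $2^{\nu(\alpha,\beta)}$ names suffice to represent all
centered families.

Let $\mathbf C_A$ denote the poset of finite partial functions from $A$ to $2$,
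and let $G\times H$ be generic for the c.c.c.\ poset
$P_{\omega_1,\Lambda}\times\mathbf C_\kappa$. This poset has a dense subset of
size $\lambda=\lambda^\omega$ and adds $\lambda$ Cohen reals, so
$\mathfrak c=\lambda$ in $V[G][H]$. Let $\U\in V[G][H]$ be an ultrafilter, and
fix a name $\dot\U$ for it.

\begin{claim*}
$\pi\chi(\U)=\kappa$.
\end{claim*}
Any family of fewer than $\kappa$ infinite sets lies in $V[G][H\res A]$ for
some $A\subseteq\kappa$ from $V$ of size less than $\kappa$. A Cohen real added
by the rest of $H$ splits all its members, so the family is not a $\pi$-base of
an ultrafilter.

For the upper bound, consider the triples $d=(\alpha,\beta,A)$ with
$\alpha<\omega_1$, $\beta<\rho$ and $A\in[\kappa]^\omega\cap V$. There are
$\kappa$ of them. Put $P_d=P_{\alpha,\Lambda_\beta}\times\mathbf C_A$. These
posets form a $\sigma$-directed system of complete suborders whose union is
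dense in $P_{\omega_1,\Lambda}\times\mathbf C_\kappa$. Let $\F_d$ be the set of
values of those nice $P_d$-names $\dot X$ for subsets of $\omega$ such that
some $p\in(G\times H)\cap P_d$ forces $\dot X\in\dot\U$ in the whole poset.
Then $\F_d\in V_{\alpha,\Lambda_\beta}[H\res A]$ and $\U=\bigcup_d\F_d$.

By Lemma~\ref{lem:generic}(1), every centered family in
$V_{\alpha,\Lambda_\beta}$ has a pseudo-intersection in $V[G]$. So every $\F_d$
has a pseudo-intersection, by Lemma~\ref{lem:cohen}. These $\kappa$
pseudo-intersections form a $\pi$-base of $\U$.
\claimdone

\begin{claim*}
If $\chi(\U)<\nu(\alpha,\beta)$, then $\U\cap V[G]$ contains a
$\Xi(\alpha,\beta)$-thin set.
\end{claim*}
Lemma~\ref{lem:small} gives a thin set $Y\in\U$. It has a $\mathbf C_A$-name
$\dot Y\in V[G]$ for some countable $A$. Since $\mathbf C_A$ is countable,
there is one condition $q\in H\cap\mathbf C_A$ such that, for a large set of
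patterns $u$, there is $m_u$ with $q\Vdash\dot Y\cap c^u\subseteq m_u$. The set
$\{k\mid q\nVdash k\notin\dot Y\}$ belongs to $V[G]$, is thin, and contains $Y$.
\claimdone

Suppose towards a contradiction that $\chi(\U)<\lambda$, and choose
$\alpha_0,\beta_0$ with $\chi(\U)<\nu(\alpha_0,\beta_0)$. For every
$\delta\in[\alpha_0,\omega_1)$ choose a $\Xi(\delta,\beta_0)$-thin set
$Y_\delta\in\U\cap V[G]$. As $\rho$ is regular and greater than $\omega_1$,
there is $\beta\in(\beta_0,\rho)$ such that all $Y_\delta$ lie in
$V_{\omega_1,\Lambda_\beta}$. Since
$\Xi(\delta,\beta_0)\subseteq\Theta_{\eta(\delta,\beta)}$,
Lemma~\ref{lem:generic}(2) shows that $Y_\delta\cap c_{\eta(\delta,\beta)}$ is
finite. Therefore
\[
c_{\eta(\delta,\beta)}\notin\U\qquad\text{for all }\delta\in[\alpha_0,\omega_1).
\]

Next choose a $\Xi(\alpha_0,\beta+1)$-thin set $Z\in\U\cap V[G]$. There is a
countable $\alpha\ge\alpha_0$ with $Z\in V_{\alpha,\Lambda}$. Let
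$\eta=\eta(\alpha+1,\beta)$. The steps in $\Xi(\alpha_0,\beta+1)$ come after
$\eta$ and have level at most $\alpha$, so $Z\in\I_\eta^{\alpha,\Lambda}$. By
Lemma~\ref{lem:generic}(3) we get $Z\subseteq^*c_\eta$, and hence
$c_\eta\in\U$. This contradiction shows that $\chi(\U)=\lambda$.
\end{proof}

Taking $\kappa=\omega_2$ and $\lambda=\aleph_{\omega_1}$ answers the question
from~\cite{brendle-shelah} and~\cite{cfg}.

\begin{corollary}
If \textsf{ZFC} is consistent, then it does not prove the existence of an
ultrafilter $\U$ with $\pi\chi(\U)=\chi(\U)$.
\end{corollary}

Proposition~\ref{prop:chain} indicates that the case $\kappa=\omega_1$ would
need a different way of producing $\pi$-bases.

\begin{question}
Is it consistent that $\mathfrak u>\omega_1$ while every ultrafilter has
$\pi$-character $\omega_1$?
\end{question}

\appendix
\section*{Appendix: Limit stages of the iteration}

It remains to carry the hypotheses of Section~\ref{sec:forcing} through limits.
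The samples in \hypb{\gamma} can be infinite sets, so a single condition need
not decide them. We instead trace each sample back to a fixed earlier stage.

\begin{theorem}\label{thm:limit}
Let $\gamma\le\Lambda$ be a limit ordinal. If \hypa{\zeta} and \hypb{\zeta}
hold for all $\zeta<\gamma$, then \hypa{\gamma} and \hypb{\gamma} hold.
\end{theorem}
\begin{proof}
The hypothesis \hypa{\gamma} follows from Fact~\ref{fact:matrix}(2) and the
finiteness of supports. Fix $\alpha<\omega_1$, an $(\alpha,\gamma)$-test $w$,
and $p_0\in P_{\omega_1,\gamma}$. Choose $\gamma_0<\gamma$ with
$\dom w\subseteq\gamma_0$ and $p_0\in P_{\omega_1,\gamma_0}$. For
$\gamma_0\le\zeta\le\gamma$, an \emph{$n$-pair at $\zeta$} is a pair
$(q,\dot Z)$ where $q\in P_{\alpha,\zeta}$, $\dot Z$ is a
$P_{\alpha,\zeta}$-name, and $q$ forces that $\dot Z$ is a sample for $w$ in
$V_{\alpha,\zeta}$ above $n$.

\begin{claim*}
For every $n$-pair $(q,\dot Z)$ at $\zeta$ there is an $n$-pair $(r,\dot S)$ at
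$\gamma_0$ with $r\le q\res\gamma_0$ and the following property. If
$p\in P_{\omega_1,\gamma_0}$ extends $r$ and forces that $\dot S$ passes $w$,
then some common extension of $p$ and $q$ in $P_{\omega_1,\zeta}$ forces that
$\dot Z$ passes $w$.
\end{claim*}
We use induction on $\zeta$. For $\zeta=\gamma_0$ take $(r,\dot S)=(q,\dot Z)$.

Consider an $n$-pair $(q,\dot Z)$ at $\zeta+1$. If $\lv(\zeta)>\alpha$, it is
already an $n$-pair at $\zeta$. Otherwise, Lemma~\ref{lem:cert}(1) gives
$P_{\alpha,\zeta}$-names $\dot T$ and $\dot Z'$ such that $q\res\zeta$ forces
that $(\dot T,\dot Z')$ is a certificate for $\dot Z$, that
$\dot T\le q(\zeta)$, and that $\dot Z'$ is above $n$. Take $(r,\dot S)$ for
the $n$-pair $(q\res\zeta,\dot Z')$ at $\zeta$. Given $p$, we obtain a common
extension of $p$ and $q\res\zeta$ forcing that $\dot Z'$ passes $w$. Append to
it a name for the condition given by Lemma~\ref{lem:cert}(2).

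Now let $\zeta$ be a limit. Work in the extension by a
$P_{\alpha,\zeta}$-generic filter $G\ni q$. For $\sigma\in[\gamma_0,\zeta)$ and
$\eta\in\dom w$ let
\[
Z^\sigma_\eta=\{k\mid\text{there is }q'\in P_{\alpha,\zeta}\text{ with }
q'\res\sigma\in G\text{ and }q'\Vdash k\in\dot Z_\eta\}.
\]
This set belongs to $V_{\alpha,\sigma}$ and contains $Z_\eta$. If a member of
$G\cap P_{\alpha,\sigma}$ forces $k\notin\dot Z_\eta$, then
$k\notin Z_\eta^\sigma$, since that member is compatible with every $q'$ such
that $q'\res\sigma\in G$. In particular, $Z^\sigma$ is above $n$ once
$q\in P_{\alpha,\sigma}$. We show that
$Z_\eta^\sigma\in\I_\eta^{\alpha,\sigma}$ for all sufficiently large
$\sigma<\zeta$. Let $\X$ be the large set of patterns $u$ on
$\Xi_\eta^{\alpha,\zeta}$ for which $Z_\eta\cap c^u$ is finite.

Suppose that $\cf\zeta=\omega$. For $u\in\X$ pick $q_u\in G$ and $m_u$ with
$q_u\Vdash\dot Z_\eta\cap\dot c^u\subseteq m_u$. For all sufficiently large
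$\sigma$, the set of $u\in\X$ with $\dom u\subseteq\sigma$ and
$q_u\in P_{\alpha,\sigma}$ is large. Every such $u$ satisfies
$Z^\sigma_\eta\cap c^u\subseteq m_u$.

Suppose that $\cf\zeta>\omega$. By the c.c.c., $Z^\sigma_\eta=Z_\eta$ for all
sufficiently large $\sigma$. For such $\sigma$ and $u\in\X$, the set
$Z_\eta\cap c^{u\res\sigma}\in V_{\alpha,\sigma}$ is finite. Indeed, if it were
infinite, the Cohen reals indexed by $\dom u\setminus\sigma$ would split it one
after another, and $Z_\eta\cap c^u$ would be infinite. The restrictions
$u\res\sigma$, $u\in\X$, form a large set of patterns on
$\Xi_\eta^{\alpha,\sigma}$.

Back in $V$, we can thus find $\sigma\in[\gamma_0,\zeta)$ and $q'\le q$ such
that $(q',\dot Z^\sigma)$ is an $n$-pair at $\sigma$. The pair $(r,\dot S)$
given for it by the inductive hypothesis also works for $(q,\dot Z)$, because
$\dot Z_\eta\subseteq\dot Z^\sigma_\eta$ is forced.
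\claimdone

Let $\dot Z^n$, $n\in\omega$, be $P_{\alpha,\gamma}$-names such that $\dot Z^n$
is forced to be a sample for $w$ above $n$. Apply the claim with $\zeta=\gamma$
to the pairs $(q,\dot Z^n)$, where $q$ ranges over $P_{\alpha,\gamma_0}$. For
each $n$ the resulting conditions $r$ are dense in $P_{\alpha,\gamma_0}$.
Choose a maximal antichain $A_n$ among them, and mix the corresponding names
along $A_n$ into one $P_{\alpha,\gamma_0}$-name $\dot S^n$. Then $\dot S^n$ is
forced to be a sample for $w$ in $V_{\alpha,\gamma_0}$ above $n$, and the
sequence of these samples is forced to lie in $V_{\alpha,\gamma_0}$.

By \hypb{\gamma_0}, there are $n$ and $p\le p_0$ in $P_{\omega_1,\gamma_0}$
such that $p$ forces that $\dot S^n$ passes $w$. By \hypa{\gamma_0}, we may
assume that $p$ extends a member of $A_n$. The claim then gives an extension of
$p$ in $P_{\omega_1,\gamma}$ forcing that $\dot Z^n$ passes $w$. As $p_0$ was
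arbitrary, \hypb{\gamma} holds.
\end{proof}

\end{document}
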